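\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}}\ \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\hh}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\M}{\mathrm M}
\newcommand{\E}{\mathrm E}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{String Topology without a Fundamental Class}
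\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}Abstract\end{center}
To join closed curves in a space $X$ one needs a wrong way map for the diagonal of $X$. Every oriented Gorenstein space has one, although such a space may have no fundamental class, homology in infinitely many degrees, and negative dimension. We show that the resulting string bracket satisfies the Jacobi identity, and that it is part of an action of the homology of moduli spaces of surfaces of all genera. A wedge of three circles shows that the wrong way map alone does not suffice.

\section{Introduction}

Let $X$ be a connected space and $LX$ its free loop space. The \emph{string homology} $\hh_*$ of $X$ is the equivariant homology $H_*^{S^1}(LX)$. Chas and Sullivan \cite[Theorem 6.1]{CS} proved that it is a Lie algebra when $X$ is an oriented manifold. We replace the manifold by a condition on
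$$D^*(X)=H^*(X;C_*\Omega X),$$
the cohomology of $X$ with coefficients in the chains on the fibres of the path fibration. A space of finite type is \emph{Gorenstein of dimension $d\in\Z$} if $D^*(X)$ is free on one generator, of degree $d$. It is \emph{oriented} by the choice of a generator fixed by $\pi_1X$. The coefficients may be $\Z$ or any field, and $X$ need not be simply connected.

\begin{announce}{lie}
For every oriented Gorenstein space of dimension $d$, the string bracket makes string homology a graded Lie algebra of degree $2-d$. It is natural for oriented homotopy equivalences.
\end{announce}

Gorenstein spaces were introduced by F\'elix, Halperin and Thomas \cite{FHT}. They include Poincar\'e complexes, classifying spaces of compact connected Lie groups and of finite groups, simply connected spaces with Gorenstein cohomology ring and, over $\Q$, all simply connected spaces with finite dimensional rational homotopy.

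The orientation gives a wrong way map for the diagonal, and hence a product $\bullet$ on the \emph{loop homology} $\HH_*=H_{*+d}(LX)$. Rotation gives an operator $\Delta$. As in \cite{CS}, the Jacobi identity comes from a relation between these two.

\begin{announce}{bv}
The loop homology $(\HH_*,\bullet,\Delta)$ of an oriented Gorenstein space is a Batalin Vilkovisky algebra, possibly without unit.
\end{announce}

This in turn is a genus zero part of a larger structure. Let $\fM(p,q)$ be the moduli space of oriented cobordisms from $p$ circles to $q$ circles in which every component has both incoming and outgoing boundary.

\begin{announce}{hcft}
The homology of the free loop space of an oriented Gorenstein space of dimension $d$ is a homological conformal field theory of degree $d$. That is, there are operations
$$H_*(\fM(p,q);{\det}^d)\otimes H_*(LX^p)\longrightarrow H_*(LX^q),$$
in all genera and all degrees, compatible with gluing, disjoint union and permutations.
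\end{announce}

The proofs use only two facts about $X$: the wrong way map is symmetric, and $D^i(X^n)=0$ for $i<nd$. Under these two hypotheses the three theorems hold over any commutative ring. If the second is weakened to $i<n(d-1)$, the Jacobi identity can fail (Example \ref{fail}). The condition on the boundaries of the surfaces cannot be dropped at either end (Remark \ref{discs}).

String operations on simply connected Gorenstein spaces over a field were defined by F\'elix and Thomas \cite{FT}. They obtained one operation for each type of surface, up to a scalar, and asked whether these form a topological quantum field theory. Naito \cite{Nai} proved associativity, coassociativity and the Frobenius relation over $\Q$; see also \cite{KMN,Wak}. Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite[Section 2]{KNWY} defined the string bracket of such a space, and a dual bracket on string cohomology, and left open whether either satisfies the Jacobi identity. Our theorems, with Remark \ref{dual} and the Appendix, answer both questions affirmatively over every field.

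Homological conformal field theories were constructed earlier for closed manifolds by Godin \cite{God}, for classifying spaces by Chataur and Menichi \cite{CM}, for oriented stacks by Behrend, Ginot, Noohi and Xu \cite{BGNX}, and for Poincar\'e duality spaces by Bianchi \cite{Bia}. For the spaces it covers, Bianchi's theorem gives more than ours: it holds at the chain level, over ring spectra, and for graph cobordisms. It uses the fundamental class as a basic operation. We do not prove those refinements for Gorenstein spaces; our statements are about homology.

The construction follows a picture of Sullivan \cite{Sul}: the incoming loops are pushed through the levels of a harmonic function on the surface, and are cut and reconnected at its critical points. On a manifold this is done with a Thom cocycle and short geodesics, and here we have neither. Instead we enclose the critical points in small discs. Crossing such a disc calls for a wrong way map for a diagonal $X\to X^n$, and the vanishing of $D^*$ says that the space of cocycles representing it is contractible. The poset of choices of discs is also contractible. So the local choices fit together over any family of surfaces, and no cell decomposition of moduli space is needed. The use of a bivariant theory for string operations comes from \cite{BGNX}, and the computation of the wrong way maps for $X\to X^n$ is, in the simply connected case over a field, Theorem C of \cite{FT}.

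\begin{center}\textbf{Table of contents}\end{center}
\begin{enumerate}\itemsep0pt
\item Introduction.
\item Gysin classes and their composition.
\item The diagonal class $\tau$ and the class of a forest.
\item Gorenstein spaces satisfy symmetry and vanishing.
\item Heights and boxes on a family of surfaces.
\item The class $\theta$ of a family, and gluing.
\item The field theory, the loop product $\bullet$ and the operator $\Delta$.
\item The string bracket and the Jacobi identity.
\item Examples, and a failure of the Jacobi identity.
\item Appendix: simply connected spaces.
\end{enumerate}

\section{Gysin classes}

Spaces are compactly generated and fibrations are Serre fibrations. We write $S$ for the singular complex, and $C_*$ for unnormalized chains with coefficients in a commutative ring $k$.

Let $f\colon E\to B$ be a fibration. For a simplicial set $Y$ over $SB$ put $Y_E=Y\times_{SB}SE$. Let $T^j(f)$ be the module of families of linear maps
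$$\alpha_Y\colon C_*(Y)\longrightarrow C_{*-j}(Y_E)$$
which are natural in $Y$. The graded commutator with $\partial$ makes $T(f)$ a cochain complex. The elements of its cohomology $G^*(f)$ are the \emph{Gysin classes} of $f$. Taking $Y=SB$, a Gysin class of degree $j$ gives a wrong way map $H_*(B)\to H_{*-j}(E)$.

The three operations of a bivariant theory \cite{FM} are defined on the complexes themselves.
\begin{itemize}\itemsep0pt
\item \emph{Base change.} A map $B'\to B$ gives $T(f)\to T(B'\times_BE\to B')$.
\item \emph{Push forward.} A map $w\colon E\to E'$ over $B$ gives $T(E\to B)\to T(E'\to B)$.
\item \emph{Composition.} Elements $\alpha\in T(E\to B)$ and $\beta\in T(F\to E)$ give the element $\beta\alpha\in T(F\to B)$ with $(\beta\alpha)_Y=\beta_{Y_E}\alpha_Y$.
\end{itemize}
Composition is strictly associative, and the three operations commute strictly with each other. For instance, $\beta(w_*\alpha)$ is the push forward of $(w^*\beta)\alpha$, by naturality of $\beta$. In a composite we omit evident base changes from the notation.

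By the Yoneda lemma,
$$T^j(f)=\prod_n\ \prod_{\sigma\colon\Delta[n]\to SB}C_{n-j}(\Delta[n]_E).$$
Thus $T(f)$ is the complex $C^*(B;\cC_f)$ of cochains of $B$ with coefficients in the local system of complexes $\cC_f\colon b\mapsto C_*(f^{-1}b)$. In other words, it is the homotopy limit of $\cC_f$ over $B$. We use three standard properties of this homotopy limit.

\begin{itemize}
\item[(G1)] Base change and push forward along weak equivalences are quasi-isomorphisms. So, by replacing maps with fibrations, $G^*(f)$ and composition are defined for all maps, and base change for all homotopy cartesian squares.
\item[(G2)] Let $i\mapsto B_i$ be an order preserving map from a poset to the open subsets of $B$. Suppose that for each $b\in B$ the poset $\{i:b\in B_i\}$ is weakly contractible. Then $B$ is the homotopy colimit of the $B_i$ \cite[Theorem A.3.1]{Lur}, and hence $T(f)\to\holim_iT(f|B_i)$ is a quasi-isomorphism.
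\item[(G3)] If $B\to B_0$ is a fibration with fibres $B_y$, then $T(f)\simeq C^*(B_0;y\mapsto T(f|B_y))$. In particular, suppose $G^i(f|B_y)=0$ for all $y$ and all $i<a$. Then $G^i(f)=0$ for $i<a$, and $G^a(f)$ is the module of sections of the local system $y\mapsto G^a(f|B_y)$.
\end{itemize}

\begin{lem}\label{comm}
Let $\alpha\in G^i(E\to B)$ and $\beta\in G^j(F\to B')$. Their base changes to $B\times B'$ satisfy
$$\alpha(x\times y)=\alpha(x)\times y,\qquad \beta(x\times y)=(-1)^{j\deg x}x\times\beta(y),\qquad \alpha\beta=(-1)^{ij}\beta\alpha,$$
and $\alpha\beta$ is the cross product of $\alpha$ and $\beta$ in cohomology with local coefficients. If $B=B'$, then $\alpha\beta=(-1)^{ij}\beta\alpha$ also holds in $G^{i+j}(E\times_BF\to B)$.
\end{lem}

\begin{proof}
Let $N(E,F)$ be the complex of maps $C_*(Y)\otimes C_*(Y')\to C_*(Y_E\times Y'_F)$ natural in both variables. Precomposition with the shuffle map $\sh$ gives
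$$T(E\times F\to B\times B')\longrightarrow N(E,F).$$
Both sides are complete for the filtration by degree in the source, and by Eilenberg--Zilber the map is an isomorphism on $E_2$. So it is a quasi-isomorphism.

When $F=B'=\pt$, evaluation on the vertex of $Y'=\Delta[0]$ is a left inverse, and therefore also a quasi-isomorphism. The cocycles $\alpha_{Y\times Y'}\circ\sh$ and $\sh\circ(\alpha_Y\otimes1)$ have the same value there, so they are naturally homotopic. The same holds for $\beta$ in the second variable. This gives the first two formulas.

It also shows that $\alpha\beta\circ\sh$ and $(-1)^{ij}\beta\alpha\circ\sh$ are both naturally homotopic to $\sh\circ(\alpha\otimes\beta)$, which represents the cross product. The last assertion follows by base change along the diagonal of $B$.
\end{proof}

\section{The diagonal class $\tau$}

From now on $X$ is a connected space of the homotopy type of a CW complex. Note that $D^*(X)=G^*(\pt\to X)$.

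\begin{defi}
A \emph{diagonal class} of degree $d$ is a class $\tau\in G^d(X\to X\times X)$. It is \emph{symmetric} if exchanging the two factors takes $\tau$ to $(-1)^d\tau$. The pair $(X,\tau)$ is \emph{admissible of dimension $d$} if $\tau$ is symmetric and
$$D^i(X^n)=0\qquad\text{for all } n\ge1 \text{ and } i<nd.$$
\end{defi}

Let $(W,A)$ be a finite CW pair whose integral homology is free of rank $m$ and concentrated in degree one. An \emph{orientation} of the pair is a generator $o$ of $\Lambda^mH_1(W,A;\Z)$. Orientations $o$ of $(W,A)$ and $o'$ of $(W',W)$ give an orientation $o'\wedge o$ of $(W',A)$. We write $T(W,A)$ and $G^*(W,A)$ for $T$ and $G^*$ of the restriction fibration $X^W\to X^A$.

A \emph{forest} is a finite CW pair $(U,P)$ such that all components of $U$ and $P$ are contractible and each component of $U$ meets $P$. Its rank is $m=|\pi_0P|-|\pi_0U|$. Locally constant maps identify $G^*(U,P)$ with $G^*(X^{\pi_0U}\to X^{\pi_0P})$.

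\begin{lem}\label{forest}
Let $\tau$ be symmetric. Each oriented forest of rank $m$ has a class $\tau(U,P,o)\in G^{dm}(U,P)$, with the following properties.
\begin{enumerate}\itemsep0pt
\item[(1)] $\tau(U,P,-o)=(-1)^d\tau(U,P,o)$. The class of $(P,P,1)$ is $1$, and that of the oriented interval relative to its ends is $\tau$.
\item[(2)] If $(U,P)$ and $(U',U)$ are forests, then $\tau(U',P,o'\wedge o)=\tau(U',U,o')\,\tau(U,P,o)$.
\item[(3)] If a map of forests $(U,P)\to(U',P')$ induces an isomorphism on $H_1$ taking $o$ to $o'$, then $\tau(U',P',o')$ is the base change of $\tau(U,P,o)$.
\end{enumerate}
\end{lem}

\begin{proof}
Factor $\pi_0P\to\pi_0U$ as $P_0\to P_1\to\dots\to P_m$, where the $i$th map identifies two elements $a_i,b_i$. Then $X^{P_i}\to X^{P_{i-1}}$ is a base change of the diagonal along the projection to the coordinates $(a_i,b_i)$. Let $\tau_i$ be the corresponding base change of $\tau$. Lift $b_i-a_i$ to an element $e_i$ of $H_1(U,P)=\ker(\Z P_0\to\Z P_m)$, and put
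$$\tau(U,P,\pm e_m\wedge\dots\wedge e_1)=(\pm1)^d\,\tau_m\cdots\tau_1.$$
By symmetry of $\tau$, this does not depend on the order of $a_i$ and $b_i$.

A factorization is a maximal chain in an interval of the lattice of partitions of $P_0$. Any two such chains are connected by changing one term at a time: if they begin with different identifications, compare each by induction with a chain which begins by making both. A change of one term exchanges the order of two identifications. By Lemma \ref{comm} it multiplies $\tau_m\cdots\tau_1$ by $(-1)^d$, and it reverses $e_m\wedge\dots\wedge e_1$. So the class is well defined.

Now (1) is clear, and (2) follows by concatenating factorizations. In (3) the square of sets of components is a homotopy pushout. The images of the pairs $(a_i,b_i)$ give a factorization of $\pi_0P'\to\pi_0U'$, and each of its factors is a base change of the corresponding $\tau_i$.
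\end{proof}

\begin{lem}\label{vanish}
If $(X,\tau)$ is admissible and $(U,P)$ is a forest of rank $m$, then $G^i(U,P)=0$ for $i<dm$.
\end{lem}

\begin{proof}
A section of $\pi_0P\to\pi_0U$ gives a projection $X^{\pi_0P}\to X^{\pi_0U}$. On each of its fibres our map becomes $\pt\to X^m$. Apply (G3).
\end{proof}

\section{Gorenstein spaces}

In this section $k$ is a field or $\Z$. We say that $X$ has \emph{finite type} in either of these cases:
\begin{enumerate}\itemsep0pt
\item[(a)] $X$ is homotopy equivalent to a CW complex with finite skeleta;
\item[(b)] $k$ is a field, $X$ is simply connected, and each $H_i(X)$ is finite dimensional.
\end{enumerate}

\begin{defi}
A space $X$ of finite type is \emph{Gorenstein of dimension $d$} if $D^d(X)\cong k$ and $D^i(X)=0$ for $i\ne d$. An \emph{orientation} is a diagonal class $\tau$ whose restriction $u$ to $\{x\}\times X$ generates $D^d(X)$.
\end{defi}

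By (G3) for the first projection, restriction identifies $G^d(X\to X^2)$ with the $\pi_1X$-invariants of $D^d(X)$. So an orientation is the same as an invariant generator, and it freely generates $G^d(X\to X^2)$. Orientations always exist if $X$ is simply connected or $k=\mathbb F_2$.

\begin{lem}\label{kunneth}
If $X$ is Gorenstein with generator $u$, then $D^*(X^n)$ is freely generated by $u\times\dots\times u$.
\end{lem}

\begin{proof}
Let $\cP$ be the local system of chains on the fibres of the path fibration of $X$. By (G3) for $X^n\to X^{n-1}$ and induction, it is enough to show that
\begin{equation}\label{uv}
V\longrightarrow C^*(X;\cP\otimes V),\qquad v\longmapsto u\otimes v,
\end{equation}
is a quasi-isomorphism (of degree $d$) for $V=C_*(\Omega X^{n-1})$.

Up to chain homotopy equivalence, $V$ is a sum of free complexes $V_i$, $i\ge0$, with $V_i$ concentrated in degrees $i$ and $i+1$. In case (b) the $V_i$ can be taken finite dimensional. As $\cP$ is nonnegatively graded, $\cP\otimes V=\prod_i\cP\otimes V_i$. Cochains commute with products, so we may assume that $V$ is a free module in one degree. If its rank is finite there is nothing to prove, which settles case (b).

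In case (a), let $X_r$ be the skeleta. Fix $j$ and put $M_r=H^j(X_r;\cP)$. Since $X_r$ is finite and $H_*(\Omega X)$ is countably generated, $M_r$ is countably generated and $H^j(X_r;\cP\otimes V)=M_r\otimes V$. By the Milnor sequence, $\lim M_r$ and $\lim^1M_r$ are finitely generated.

We now use an argument of Gray \cite{Gray}. The limit of a tower of surjections, infinitely many of which are not injective, is not countably generated. Fix $s$, and let $I_r$ be the image of $M_r$ in $M_s$. Then $\lim^1M_r$ maps onto
$${\lim}^1I_r=\operatorname{coker}\bigl(M_s\to\lim M_s/I_r\bigr).$$
So $\lim M_s/I_r$ is countably generated, and the $I_r$ stabilize. The stable images form a tower of surjections with limit $\lim M_r$, so these surjections are eventually isomorphisms. Thus the tower $M_r$ is pro-isomorphic to a constant one. This remains true after tensoring with $V$, and the Milnor sequence shows that \eqref{uv} is a quasi-isomorphism.
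\end{proof}

\begin{prop}\label{adm}
An oriented Gorenstein space is admissible.
\end{prop}

\begin{proof}
The vanishing is Lemma \ref{kunneth}. Exchanging the factors takes $\tau$ to $\varepsilon\tau$ for some $\varepsilon\in k$. Let $\tau_{ij}$ be the base change of $\tau$ along $(x_i,x_j)\colon X^3\to X^2$. In a composite of two such classes, the left one is restricted to the partial diagonal of the right one. So, for example, $\tau_{12}\tau_{13}=\tau_{32}\tau_{13}$. Using this and Lemma \ref{comm} alternately, we find in $G^{2d}(X\to X^3)$
\begin{align*}
\tau_{12}\tau_{13}&=\tau_{32}\tau_{13}=(-1)^d\tau_{13}\tau_{32}=(-1)^d\varepsilon\,\tau_{12}\tau_{23}\\
&=\varepsilon\,\tau_{23}\tau_{12}=\varepsilon\,\tau_{13}\tau_{12}=(-1)^d\varepsilon\,\tau_{12}\tau_{13}.
\end{align*}
On $\{x\}\times X^2$ the class $\tau_{12}\tau_{13}$ restricts to the free generator $u\times u$. Hence $\varepsilon=(-1)^d$.
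\end{proof}

\section{Heights and boxes}

A \emph{surface} will be a compact oriented smooth cobordism $\Sigma$ from $\Sigma_0$ to $\Sigma_1$, each component of which meets both $\Sigma_0$ and $\Sigma_1$. The homology of $(\Sigma,\Sigma_0)$ is concentrated in degree one, and is free of rank $m=-\chi(\Sigma)$. A \emph{family} is a smooth bundle of surfaces over a smooth manifold $B$. We denote it also by $\Sigma$. Metrics, gradients and critical points are taken along the fibres.

Choose a metric $g$, with Laplacian $L_g$, and a vector field $v$ along the fibres. The \emph{height} of $(g,v)$ is the solution of
$$L_gh+v(h)=0,\qquad h|\Sigma_0=0,\qquad h|\Sigma_1=1.$$
The operator has no term of order zero, so this Dirichlet problem is uniquely solvable \cite[Chapter 6]{GT}. By the implicit function theorem and elliptic regularity, $h$ is smooth on the total space. We write $\Sigma_t=h^{-1}(t)$ and $\Sigma_{[s,t]}=h^{-1}[s,t]$.

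The pairs $(g,v)$ form a convex set. The reason for allowing $v$ is the following.

\begin{rem}\label{drift}
Let $h$ be a smooth function with these boundary values which is harmonic near its critical set. Then $h$ is the height of $(g,v)$ for $v=-(L_gh)\nabla h/|\nabla h|^2$, extended by zero.
\end{rem}

\begin{lem}\label{height}
On each fibre a height has the following properties.
\begin{enumerate}\itemsep0pt
\item[(1)] In the interior $0<h<1$, and there is no local extremum. There is no critical point on the boundary.
\item[(2)] There are finitely many critical points. Near each one, its level set is a star of arcs.
\item[(3)] If $s<c<t$ and $c$ is the only critical value in $[s,t]$, then motion along gradient lines is a deformation retraction $\rho\colon\Sigma_{[s,t]}\to\Sigma_c$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the strong maximum principle and Hopf's boundary lemma \cite[Section 3.2]{GT}.

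Let $p$ be a critical point and $c=h(p)$. By unique continuation \cite{Aro}, the nonconstant solution $h-c$ does not vanish to infinite order at $p$. The equation forces its leading Taylor term to be harmonic. So in a suitable complex coordinate
$$h=c+\operatorname{Re}z^n+O(|z|^{n+1}),\qquad n\ge2.$$
Then $|\nabla h|$ is comparable to $|z|^{n-1}$, and $p$ is isolated. In polar coordinates $(h-c)/r^n$ extends smoothly to $r=0$, where it equals $\cos n\phi$. The implicit function theorem gives (2).

On the band in (3) we therefore have $|\nabla h|\ge C|h-c|^{1-1/n}$ for some $n$ and some $C>0$. So gradient lines between the levels $c\pm\eta$ and $c$ have length $O(\eta^{1/n})$, uniformly. This proves (3).
\end{proof}

\begin{defi}
Let $O\subset B$ be open, and let $s<t$ be regular values on all fibres over $O$. A \emph{box} is a closed subset $U$ of $\Sigma_{[s,t]}|O$ such that in each fibre:
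\begin{itemize}\itemsep0pt
\item $U$ is a finite, possibly empty, disjoint union of discs with corners;
\item the interior of $U$ contains all critical points of the band;
\item the boundary of $U$ consists of arcs in $\Sigma_s$, arcs in $\Sigma_t$, and gradient lines from $\Sigma_s$ to $\Sigma_t$, called \emph{sides}.
\end{itemize}
We require $U$, with this division of its boundary, to be a trivial smooth bundle over $O$.
\end{defi}

Gradient lines do not cross sides. So the closure of the complement of $U$ in the band is a product, made of gradient lines from $\Sigma_s$ to $\Sigma_t$. We call these the \emph{outer lines}; they include the sides. Put $U_-=U\cap\Sigma_s$, and let $\bar U$ be obtained from $U$ by collapsing each side to a point.

\begin{lem}\label{discbox}
In each fibre $(\bar U,U_-)$ is a forest. For each regular value $t'\in(s,t]$, the components of $U\cap\Sigma_{[s,t']}$ are discs.
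\end{lem}

\begin{proof}
By Lemma \ref{height}(1), no circle in a level bounds a disc. So each component of $U$ has a side, and meets $\Sigma_s$ in a nonempty union of arcs. This proves the first statement. A component of $U\cap\Sigma_{[s,t']}$ which is not a disc would have a boundary circle in the interior of $U$. That circle would lie in $\Sigma_{t'}$ and bound a disc.
\end{proof}

A \emph{slicing} $\cS$ over $O$ consists of numbers $0=t_0<\dots<t_r=1$, regular over $O$, and a box $U^i$ in each band $\Sigma_{[t_{i-1},t_i]}|O$. A slicing $\cS'$ \emph{refines} $\cS$ if its levels include those of $\cS$ and each of its boxes lies in the corresponding box of $\cS$.

\begin{lem}\label{refine}
Every $b\in B$ has a neighbourhood with a slicing. Finitely many slicings defined near $b$ have a common refinement near $b$.
\end{lem}

\begin{proof}
Work first in the fibre over $b$. Choose regular levels, including all the given ones, so that each band contains at most one critical value. In a band with none, take the empty box.

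In a band with critical value $c$, let $N\subset\Sigma_c$ be a disjoint union of small closed stars around the critical points, lying in the interiors of the given boxes. Then $\rho^{-1}(N)$ is a surface with corners, whose sides are the gradient lines through the ends of $N$. It deformation retracts to $N$, so it is a union of discs. It lies in the given boxes and misses their sides.

The new sides are compact regular gradient lines. They continue smoothly to nearby fibres, and by isotopy extension they cut out a trivial bundle. Regularity of the levels and all the required inclusions persist near $b$.
\end{proof}

Let $I$ be the set of pairs $(O,\cS)$, where $\cS$ is a slicing over $O$. Put $(O,\cS)\le(O',\cS')$ if $O\subset O'$ and $\cS'|O$ refines $\cS$. An \emph{atlas} is a poset $J$ with an order preserving map $j\mapsto(O_j,\cS_j)$ to $I$, such that each $J_b=\{j:b\in O_j\}$ is weakly contractible.

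\begin{lem}\label{atlas}
The poset $I$ is itself an atlas.
\end{lem}

\begin{proof}
By Lemma \ref{refine}, $I_b$ is nonempty. Given a finite subposet, choose a neighbourhood $O_0$ of $b$ inside all its open sets, and a common refinement $\cS_0$ over $O_0$ of all its slicings. The inequalities
$$(O,\cS)\ \ge\ (O_0,\cS|O_0)\ \le\ (O_0,\cS_0)$$
compare order preserving maps. They show that the inclusion of the subposet in $I_b$ is null homotopic.
\end{proof}

\section{The class $\theta$ of a family}

Fix an admissible pair $(X,\tau)$ of dimension $d$, over any commutative ring. Fix also a family $\Sigma\to B$ such that $(\Sigma,\Sigma_0)$ has an orientation varying continuously over $B$, and a height on it. For a family of spaces $W$, we let $X^W$ be the space of maps from the various fibres of $W$ to $X$, and we define $T(W,A)$ and $G^*(W,A)$ accordingly.

For a cochain complex $T$, let $Z^aT$ be the simplicial set whose $n$-simplices are the cocycles of degree $a$ in $N^*(\Delta[n])\otimes T$, where $N^*$ denotes normalized cochains. This is the Dold--Kan space of $T$ in degree $a$. It is a Kan complex with $\pi_iZ^aT=H^{a-i}T$, and $Z^a$ preserves homotopy limits. Through the cup product of $N^*(\Delta[n])$, composition of Gysin cochains gives a strictly associative composition of these simplicial sets.

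Let $(W,A)$ be an orientable bundle of pairs of rank $m$ over a connected base. Let $Z(W,A)$ be the simplicial set of functions $z$ from its two orientations to $Z^{dm}T(W,A)$ with $z(-o)=(-1)^dz(o)$. Evaluation at either orientation is an isomorphism onto $Z^{dm}T(W,A)$. Over a disconnected base, here and below, we take the product over the components. For $O\subset B$ open, put $Z(O)=Z(\Sigma|O,\Sigma_0|O)$.

Let $U$ be a box over $O$. By Lemma \ref{vanish} and (G3), all components of $Z(\bar U,U_-)$ are contractible, and exactly one of them restricts on each fibre to the class of Lemma \ref{forest}. Call it $K(U)$. For a slicing $\cS$ we obtain a contractible Kan complex
$$K(\cS)=K(U^1)\times\dots\times K(U^r).$$

Let $\Sigma_\cS$ be obtained from $\Sigma|O$ by collapsing each outer line of each band to a point. It is built from $\Sigma_0$ by attaching $\bar U^1,\dots,\bar U^r$ in turn, along the $U^i_-$. On each fibre the collapse is a homotopy equivalence. The map $X^{\Sigma_\cS}\to X^{\Sigma_0}$ is a composite of base changes of the fibrations $X^{\bar U^i}\to X^{U^i_-}$. So we can define $a_\cS\colon K(\cS)\to Z(O)$ by
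\begin{equation}\label{assemble}
a_\cS(z^1,\dots,z^r)(o^r\wedge\dots\wedge o^1)=w_*\bigl(z^r(o^r)\cdots z^1(o^1)\bigr),
\end{equation}
where $o^i$ orients $(\bar U^i,U^i_-)$ and $w$ is the inclusion of $X^{\Sigma_\cS}$ in $X^\Sigma$.

\begin{lem}\label{functor}
The assignment $(O,\cS)\mapsto K(\cS)$ is a contravariant functor on $I$, and the maps $a_\cS\colon K(\cS)\to Z(O)$ form a natural transformation.
\end{lem}

\begin{proof}
Shrinking $O$ acts by base change. Suppose that $\cS'$ refines $\cS$ over $O$. Let $U$ be a box of $\cS$, and let $U'^1,\dots,U'^l$ be the boxes of $\cS'$ in its band, in increasing order.

Let $V_j$ be the part of $U$ up to the top of the $j$th small band, with the outer lines of $\cS'$ collapsed. Thus $V_0=U_-$, and $V_j$ is $V_{j-1}$ with $\bar U'^j$ attached along $U'^j_-$. The sides of $U$ are unions of outer lines of $\cS'$, so the collapse $U\to V_l$ factors through $\bar U$. Formula \eqref{assemble}, with $\bar U\to V_l$ in place of $\Sigma\to\Sigma_\cS$, defines
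\begin{equation}\label{coarsen}
K(U'^1)\times\dots\times K(U'^l)\longrightarrow Z(\bar U,U_-).
\end{equation}

We claim that the image lies in $K(U)$. This can be checked on each fibre. By Lemma \ref{discbox} the components of each $V_j$ are contractible, so $(V_j,V_{j-1})$ is a forest. By Lemma \ref{forest}(3), its class is the base change of the class of $(\bar U'^j,U'^j_-)$. By Lemma \ref{forest}(2), the composite of these classes is the class of $(V_l,V_0)$. The equivalence $\bar U\to V_l$ identifies it with the class of $(\bar U,U_-)$, as claimed.

The product of the maps \eqref{coarsen} is a map $K(\cS')\to K(\cS)$. Composition is strictly associative and commutes strictly with base change and push forward. So performing \eqref{assemble} in two stages gives the same result as performing it in one. This proves both functoriality and naturality.
\end{proof}

For any atlas $J$ we now have maps
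\begin{equation}\label{zigzag}
\holim_{j}K(\cS_j)\longrightarrow\holim_{j}Z(O_j)\longleftarrow Z(B).
\end{equation}
The space on the left is contractible. The arrow on the right is a weak equivalence, by (G2) applied to the preimages of the $O_j$ in $X^{\Sigma_0}$. So \eqref{zigzag} singles out a component of $Z(B)$. For each orientation $o$, this is a class
$$\theta(\Sigma,o)\in G^{dm}(\Sigma,\Sigma_0),\qquad \theta(\Sigma,-o)=(-1)^d\theta(\Sigma,o).$$
Every atlas gives the same class, because the diagram \eqref{zigzag} for $I$ maps to the one for $J$.

\begin{theo}\label{theta}
The class $\theta$ does not depend on the height, and has the following properties.
\begin{enumerate}\itemsep0pt
\item[(1)] It is preserved by isomorphisms and pullbacks of families.
\item[(2)] If $\Sigma''$ is obtained by gluing $\Sigma_1$ to the incoming boundary of a family $\Sigma'$ over $B$, then $\theta(\Sigma'',o'\wedge o)=\theta(\Sigma',o')\,\theta(\Sigma,o)$.
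\item[(3)] For a closed one-manifold $C$, the class of $\Sigma\sqcup(C\times[0,1])$ is the base change of the class of $\Sigma$. The class of $C\times[0,1]$ is $1$.
\item[(4)] Let $\Sigma$ be a pair of pants, obtained from a collar of $\Sigma_0$ by adding one handle, and let $o$ be given by a core of the handle with ends on $\Sigma_0$. Then $\theta(\Sigma,o)$ is the base change of $\tau$ along evaluation at these two ends.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\phi\colon B'\to B$ be smooth, and give $\phi^*\Sigma$ the pulled back height. Then $(O,\cS)\mapsto(\phi^{-1}O,\phi^*\cS)$ makes $I$ an atlas for $\phi^*\Sigma$, and base change gives a map between the two diagrams \eqref{zigzag}. This proves (1) for families with heights. Two choices of $(g,v)$ are the restrictions to $B\times0$ and $B\times1$ of one choice over $B\times\R$. By (G1) they give the same class.

(2) We first find a height on $\Sigma''$ for which the seam is the regular level $\frac12$. Choose a metric on $\Sigma''$, and let $h,h'$ be the harmonic heights of the two pieces. Let $f$ equal $h/2$ on $\Sigma$ and $(1+h')/2$ on $\Sigma'$. By Hopf's lemma, in a thin bicollar of the seam with normal coordinate $y$, we have $\partial_yf>\epsilon$ on both sides, for some smooth positive function $\epsilon$ on $B$. Let $\chi$ be a cutoff supported in the bicollar, equal to $1$ near $y=0$ and nonincreasing in $|y|$. The function
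$$(1-\chi)f+\chi\cdot(\tfrac12+\epsilon y)$$
is smooth, has positive $y$-derivative on the bicollar, and equals $f$ elsewhere. By Remark \ref{drift} it is a height. After rescaling, it restricts to heights on the two pieces.

Let $J$ be the poset of triples $(O,\cS,\cS')$, where $\cS$ and $\cS'$ are slicings over $O$ of $\Sigma$ and $\Sigma'$. Stacking them gives a slicing $\cS''$ of $\Sigma''$. By the proof of Lemma \ref{atlas}, $J$ is an atlas for all three families. We have $K(\cS'')=K(\cS)\times K(\cS')$, and $a_{\cS''}(z,z')=a_{\cS'}(z')\,a_\cS(z)$. So composition maps the product of the diagrams \eqref{zigzag} for $\Sigma$ and $\Sigma'$ to the diagram for $\Sigma''$.

(3) Give the cylinder its product height. Use the atlas $I$ of $\Sigma$, with no boxes on the cylinder. Then each $a_\cS$ is replaced by its base change, with maps extended constantly along the cylinder.

(4) Take a Morse function with one saddle, and a metric for which it is harmonic near the saddle. It is a height by Remark \ref{drift}. There is a slicing with one band, whose box is an octagon around the core. Since $B$ is a point, this one slicing is an atlas. Now apply Lemma \ref{forest}(1) and (3).
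\end{proof}

\section{The field theory, $\bullet$ and $\Delta$}

Let $\fM(p,q)$ be the disjoint union of the spaces $B\mathrm{Diff}(\Sigma,\partial\Sigma)$ over the types of surfaces with $p$ incoming and $q$ outgoing circles, numbered and parametrized. Let $\det^d$ be the $d$th tensor power of the local system $\Lambda^mH_1(\Sigma,\Sigma_0)$, placed in homological degree $-dm$. We write $LX^p$ for $(LX)^p$.

\begin{theo}\label{hcft}
Let $(X,\tau)$ be an oriented Gorenstein space, or any admissible pair, of dimension $d$. There are operations
$$\Phi\colon H_*(\fM(p,q);{\det}^d)\otimes H_*(LX^p)\longrightarrow H_*(LX^q)$$
which take gluing to composition, disjoint union to cross product, and unions of cylinders to the corresponding permutations. The two pairs of pants act by a base change of $\tau$ followed by restriction to the outgoing boundary.
\end{theo}

Over a field $H_*(LX^p)=H_*(LX)^{\otimes p}$, and this is a homological conformal field theory of degree $d$, without unit or counit, as in \cite{CM}.

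\begin{proof}
By Proposition \ref{adm} we may suppose $(X,\tau)$ admissible. A diffeomorphism fixing the boundary acts with determinant one on $H_1(\Sigma,\Sigma_0)$. Indeed it fixes the boundary classes and $H_0(\Sigma_0)$, and acts symplectically on $H_1(\Sigma)$ modulo the boundary classes. So every family with parametrized boundary has an orientation $o$.

For such a family over $B$ we have $X^{\Sigma_0}=B\times LX^p$, and a restriction map $\mathrm{out}\colon X^\Sigma\to LX^q$. For $\beta\in H_*(B)$ put
$$\Phi(o^d\otimes\beta)(x)=\mathrm{out}_*\,\theta(\Sigma,o)(\beta\times x).$$
Reversing $o$ multiplies both sides by $(-1)^d$. Every homology class of $\fM(p,q)$, and every relation between classes, is carried by a finite complex. This is homotopy equivalent to an open set of a Euclidean space, over which the universal bundle can be taken smooth. So $\Phi$ is well defined, by Theorem \ref{theta}(1).

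Glue a family over $B$ to a family over $B'$, to obtain one over $B'\times B$. Theorem \ref{theta}(2) and Lemma \ref{comm} give
$$\Phi(o'^d\otimes\beta')\,\Phi(o^d\otimes\beta)=(-1)^{dm\deg\beta'}\,\Phi\bigl((o'\wedge o)^d\otimes(\beta'\times\beta)\bigr).$$
This is the gluing law, with its Koszul sign. By Theorem \ref{theta}(3) and Lemma \ref{comm}, cylinders act by permutations, and adding cylinders to a surface crosses its operation with the identity. A disjoint union $\Sigma\sqcup\Sigma'$ is obtained by gluing $(\text{cylinders})\sqcup\Sigma'$ to $\Sigma\sqcup(\text{cylinders})$, so it acts by the cross product. The last assertion is Theorem \ref{theta}(4).
\end{proof}

Put $\HH_*=H_{*+d}(LX)$ and $|a|=\deg a-d$. The base change of $\tau$ along evaluation at the marked points is a Gysin class for $LX\times_XLX\to LX\times LX$. The \emph{loop product} is
$$a\bullet b=(-1)^{d|a|}\,\mathrm{comp}_*\,\tau(a\times b),$$
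where $\mathrm{comp}$ is concatenation. Let $\Delta a$ be the image of $[S^1]\times a$ under the rotation action.

\begin{theo}\label{bv}
Under the hypotheses of Theorem \ref{hcft}, $(\HH_*,\bullet,\Delta)$ is a Batalin Vilkovisky algebra, possibly without unit. That is, $\bullet$ is associative and graded commutative, $\Delta^2=0$, and, omitting the symbol $\bullet$,
\begin{align*}
\Delta(xyz)={}&\Delta(xy)z+(-1)^{|x|}x\Delta(yz)+(-1)^{(|x|+1)|y|}y\Delta(xz)\\
&-(\Delta x)yz-(-1)^{|x|}x(\Delta y)z-(-1)^{|x|+|y|}xy\Delta z.
\end{align*}
\end{theo}

\begin{proof}
Removing the little discs from the big one gives a family of surfaces, with one outgoing circle, over the space of $p\ge1$ framed little discs. Operad composition is gluing. For these surfaces $H_1(\Sigma,\Sigma_0)=\ker(\Z^p\to\Z)$, compatibly with permutations and gluing. So the lines $\det^d$ form the endomorphism operad of a line of degree $d$, and twisting by them amounts to shifting degrees by $d$.

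By Theorem \ref{hcft}, $\HH_*$ is therefore an algebra over the homology of the framed little discs in positive arities. The class of a point in arity two acts by $\bullet$; the sign $(-1)^{d|a|}$ comes from the shift. The circle in arity one acts by $\Delta$, up to a fixed sign, by Theorem \ref{theta}(3). Getzler \cite{Get} showed that these two classes satisfy the stated relations in the homology of the operad. That homology is torsion free, so the relations hold over $\Z$, and hence over $k$.
\end{proof}

\section{The string bracket}

The Gysin sequence of $LX\times ES^1\to LX\times_{S^1}ES^1$ contains the maps
$$\E\colon H_i(LX)\to\hh_i,\qquad \M\colon\hh_i\to H_{i+1}(LX),$$
with $\M\E=\Delta$ and $\E\M=0$. Following \cite{CS}, put $|a|=\deg a-d$ for $a\in\hh_*$, and
$$[a,b]=(-1)^{|a|}\,\E(\M a\bullet\M b).$$

\begin{theo}\label{lie}
Let $(X,\tau)$ be an oriented Gorenstein space, or any admissible pair, of dimension $d$. Then $(\hh_*,[\,,])$ is a graded Lie algebra of degree $2-d$:
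$$[a,b]=-(-1)^{|a||b|}[b,a],\qquad [a,[b,c]]=[[a,b],c]+(-1)^{|a||b|}[b,[a,c]].$$
A homotopy equivalence preserving $\tau$ induces an isomorphism of Lie algebras.
\end{theo}

\begin{proof}
The deduction from Theorem \ref{bv} is that of \cite{CS}. Put $x=\M a$, $y=\M b$, $z=\M c$, so that $|x|=|a|+1$, and so on. Antisymmetry follows from the commutativity of $\bullet$. From the definition,
\begin{gather*}
[[a,b],c]=(-1)^{|b|}\E(\Delta(xy)z),\qquad [a,[b,c]]=(-1)^{|a|+|b|}\E(x\Delta(yz)),\\
[b,[a,c]]=(-1)^{|a|+|b|}\E(y\Delta(xz)).
\end{gather*}
Apply $(-1)^{|b|}\E$ to the identity of Theorem \ref{bv}. Since $\E\Delta=0$ and $\Delta\M=0$, what remains is
$$0=[[a,b],c]-[a,[b,c]]+(-1)^{|a||b|}[b,[a,c]].$$
Naturality follows from (G1) and the formula for $\bullet$.
\end{proof}

\begin{rem}\label{dual}
Over a field, transpose the operations of the genus zero surfaces with one incoming circle. As in Theorem \ref{bv}, they make $H^{*-d}(LX)$ a Batalin Vilkovisky algebra; this holds for any homological conformal field theory, and the signs are written out in \cite{KM}. The calculation above then applies with $\E^*$ in place of $\M$, with $\M^*$ in place of $\E$, and with $|a|=\deg a+d-1$. So the string cohomology $H^*_{S^1}(LX)$ is a graded Lie algebra too, with a bracket of degree $d-1$.
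\end{rem}

\section{Examples}

\begin{ex}\label{manifolds}
If $X$ is an oriented Poincar\'e complex of dimension $d$, then $D^i(X)$ is $H_{d-i}$ of the contractible path space. So $X$ is Gorenstein. The fundamental class gives an orientation, by duality in $X\times X$.

On any oriented manifold, cap small simplices of $X\times X$ with a Thom cocycle of the diagonal, and join nearby points by short paths. This defines a symmetric diagonal class, which is the orientation just described when $X$ is closed. Its product is that of Chas and Sullivan, up to the sign convention; see \cite{CJ}.

Theorem \ref{lie} also implies their theorem for manifolds which are not closed. Any three string classes come from the interior of a compact submanifold $N$ of codimension zero. The inclusion of $N$ in its closed double preserves brackets, and is injective on string homology because $N$ is a retract.
\end{ex}

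\begin{ex}
The following simply connected spaces are Gorenstein over a field \cite{FHT,FT}:
\begin{itemize}\itemsep0pt
\item $BG$ for a compact connected Lie group $G$, with $d=-\dim G$;
\item Borel constructions for actions of such groups on simply connected Poincar\'e complexes;
\item spaces whose cohomology is a noetherian Gorenstein ring;
\item over $\Q$, spaces with $\dim\pi_*(X)\otimes\Q<\infty$.
\end{itemize}
For instance $X=LS^4$ is Gorenstein over $\Q$, while both $X$ and $\Omega X$ have infinite dimensional homology. Naito \cite{Nai} found a Borel construction of $\mathbb CP^2$ on which both pairs of pants act nontrivially in higher degrees.

For a group $\Gamma$ we have $D^*(B\Gamma)=H^*(\Gamma;k\Gamma)$, which does not change on passing to a subgroup of finite index. So $B\Gamma$ is Gorenstein over $\Z$ whenever $\Gamma$ is finitely presented and virtually a Poincar\'e duality group. It is orientable when $\Gamma$ acts trivially on $H^d(\Gamma;k\Gamma)$.
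\end{ex}

\begin{ex}\label{fail}
One might hope that every symmetric diagonal class gives a Lie algebra. This is false. Let $k=\Z$, and let $X$ be a wedge of three circles $a,b,c$. Thicken $X$ to oriented surfaces $F_1$ and $F_2$, using the cyclic orders of half edges
$$(a^+\,b^+\,a^-\,b^-\,c^+\,c^-)\qquad\text{and}\qquad(a^+\,a^-\,c^+\,b^+\,b^-\,c^-).$$
By Example \ref{manifolds} each surface gives a symmetric diagonal class of degree $d=2$ on $X$. Let $\tau$ be their sum. On $\hh_0$ its bracket is the sum of the two Goldman brackets \cite{Gol,CS}.

In $F_1$ the curves $a$ and $b$ cross once, and $c$ misses a subsurface containing both. In $F_2$ the three curves are disjoint. However, $ab$ crosses $c$ twice in $F_2$, with opposite signs: once on passing from $a$ to $b$, and once on passing from $b$ to $a$. Therefore
$$[a,c]=[b,c]=0,\qquad [a,b]=\pm ab,\qquad [[a,b],c]=\pm(abc-acb).$$
The words $abc$ and $acb$ are not conjugate, so the Jacobi identity fails. Here $D^*(X^n)$ is concentrated in degree $n=n(d-1)$. A similar failure occurs for Turaev's brackets on quasi-surfaces \cite{Tur}.
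\end{ex}

\begin{rem}\label{discs}
If the theory extended to the disc with outgoing boundary, $\bullet$ would have a unit in $H_d(LX)$. This is impossible when $d<0$. If it extended to the disc with incoming boundary, there would be a counit $H_{-d}(LX)\to k$. This is impossible when $d>0$. So neither condition on the components of a surface can be removed from Theorem \ref{hcft}.
\end{rem}

\section{Appendix: simply connected spaces}

The papers \cite{FHT,FT,Nai,KNWY} work with modules over cochain algebras. We check that their definitions agree with ours.

Let $k$ be a field, and let $f\colon E\to B$ be a fibration with fibre $F$. Suppose that $B$ is simply connected, and that $H_*(B)$ and $H_*(F)$ are finite dimensional in each degree. On derived categories, the functor $C^*(B;-)$ from local systems of complexes to $C^*(B)$-modules has the left adjoint $k\otimes_{C^*(B)}-$. It takes the dual system $\cC_f^\vee$ to $C^*(E)$. On stalks, the counit at $\cC_f^\vee$ is the Eilenberg--Moore quasi-isomorphism $k\otimes^L_{C^*(B)}C^*(E)\to C^*(F)$. Hence
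$$\Ext^*_{C^*(B)}(C^*(E),C^*(B))\cong\Hom^*(\cC_f^\vee,k)\cong\Hom^*(k,\cC_f^{\vee\vee})\cong G^*(f).$$
This isomorphism matches a Gysin class with its transpose, and is compatible with base change.

For $\pt\to X$ it gives $D^*(X)\cong\Ext^*_{C^*(X)}(k,C^*(X))$, so the two notions of Gorenstein space coincide. For $X\to X^2$ it takes an orientation $\tau$ to a generator of $\Ext^d_{C^*(X^2)}(C^*(X),C^*(X^2))$, which is by definition the shriek map of \cite{FT}. The loop product and coproduct of \cite{FT} are defined from the base changes of that map. By Theorem \ref{theta}(4), they are our two pair of pants operations. Consequently the two brackets of \cite{KNWY} are those of Theorem \ref{lie} and Remark \ref{dual}, once the usual signs for the shift of degrees are inserted.

\end{document}
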